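\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\begin{document}
\title{Exact results for the polaron mass near the integrable point of a one-dimensional Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an impurity of mass $M$, coupled with strength $G$ to a one-dimensional gas of bosons of mass $m$ and repulsion $g$. The polaron mass is known exactly at the integrable point $M=m$, $G=g$. We calculate its derivatives with respect to $M$ and $G$ at that point, for arbitrary repulsion. Although both perturbations break integrability, the derivatives are fully determined by the ground-state energy of the gas without the impurity. We also find the corresponding correction to the polaron dispersion at all momenta. These results follow from two identities that give separately the kinetic and the interaction energy of the impurity in a Bethe state with any number of particles.
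\end{abstract}
\maketitle

A particle that moves through a quantum medium drags a deformation of the medium along with it. The resulting quasiparticle is the polaron, and its effective mass measures this dressing \cite{landau}. Polarons in one-dimensional Bose gases have been realized with atoms of a second species \cite{catani} and with atoms in a second hyperfine state \cite{meinert}. In such experiments the impurity differs from the host atoms in its interaction strength, and often in its mass.

When the masses and the interactions are all equal, the problem is described by the integrable Yang-Gaudin model \cite{yang,gaudin}. The Bethe ansatz then gives the polaron dispersion in a parametric form \cite{fuchs,zvonarev}. Ristivojevic expressed the polaron mass at this point through the ground-state energy of the host \cite{R21}, and later obtained further terms of the dispersion and its limiting forms \cite{R22,R22b}; see Ref.~\cite{R26} for a review. Away from this point, the mass has been studied by perturbation theory in the interaction \cite{R22}, by mean-field and related approximations \cite{schecter,grusdt,panochko,jager}, and by Monte Carlo simulations \cite{parisi,grusdt}. To our knowledge, not even the first-order change of the mass has been found at arbitrary repulsion. The obstacle is that the Hellmann-Feynman theorem gives only the total kinetic and interaction energies of a Bethe state, whereas one needs the parts that belong to the moving impurity. (A free-fermion or Tonks-Girardeau host is special, since it remains solvable at any impurity coupling \cite{gamayun}.) In this paper we calculate these parts exactly.

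We study $N$ particles on a ring of length $L$, the first of which is the impurity. The Hamiltonian is
\begin{align}\label{eq:H}
H=\frac{\hbar^2}{2m}\biggl[&-\sum_{j=1}^N\partial_j^2+2c\sum_{j<l}\delta(x_j-x_l)\notag\\
&-\alpha\,\partial_1^2+2c\beta\sum_{l=2}^N\delta(x_1-x_l)\biggr],
\end{align}
where $\partial_j=\partial/\partial x_j$, $c=mg/\hbar^2>0$, and
\begin{align}
\alpha=\frac{m}{M}-1,\quad \beta=\frac{G}{g}-1.
\end{align}
From now on $\hbar=2m=1$. We denote $\hat p_j=-i\partial_j$, $n=N/L$, and $\gamma=c/n$. The wave function is symmetric and periodic in $x_2,\ldots,x_N$. At total momentum $p$ it acquires the factor $e^{ipL}$ under $x_1\to x_1+L$. It is periodic in $x_1$ if $pL/2\pi$ is an integer, but it is useful to allow all real $p$.

At $\alpha=\beta=0$, the Bethe states are labeled by quasimomenta $k_j$ and a real spin rapidity $\eta$, which obey \cite{zvonarev,R21}
\begin{align}\label{eq:BE}
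k_jL+\sum_{l=1}^N\theta(k_j-k_l)=2\pi I_j+\vartheta(k_j).
\end{align}
Here $\theta(k)=2\arctan(k/c)$, the numbers $I_j+(N+1)/2$ are distinct integers, and
\begin{gather}
\vartheta(k)=\pi+\theta(2k-2\eta),\notag\\
\ell(k)\equiv\partial_k\vartheta(k)=\frac{c}{(k-\eta)^2+c^2/4}.\label{eq:ell}
\end{gather}
We will need the momentum, the energy, and the cubic conserved charge,
\begin{align}
p=\sum_{j=1}^Nk_j,\quad E=\sum_{j=1}^Nk_j^2,\quad E_3=\sum_{j=1}^Nk_j^3.
\end{align}
The usual Bethe equation for $\eta$ only quantizes $p$ and is not imposed. Differentiation of Eq.~(\ref{eq:BE}) gives
\begin{gather}\label{eq:Jac}
\sum_{l=1}^N\Lambda_{jl}\frac{dk_l}{d\eta}=-\ell(k_j),\\
\Lambda_{jl}=\delta_{jl}\Bigl[L-\ell(k_j)+\sum_{i=1}^N\mathcal K(k_j-k_i)\Bigr]-\mathcal K(k_j-k_l),\notag
\end{gather}
where $\mathcal K=d\theta/dk$. We assume $cL>4$. The symmetric matrix $\Lambda$ then has negative off-diagonal elements and row sums not smaller than $L-4/c>0$. It is thus uniformly positive definite, and its inverse has nonnegative elements. By the convexity argument of Ref.~\cite{yangyang}, Eq.~(\ref{eq:BE}) has a unique real solution. This solution is analytic in $\eta$, has distinct $k_j$, and satisfies $dp/d\eta<0$. At fixed $I_j$ we may therefore regard $\eta$, $E$, and $E_3$ as functions of $p$.

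The polaron branch corresponds to $I_j=j-(N+1)/2$. As $\eta$ decreases from $+\infty$ to $-\infty$, its momentum grows from $0$ to $2\pi n$. At $p\to0$ its energy tends to the ground-state energy $N\epsilon_0$ of the Lieb-Liniger model \cite{lieb}, where $\epsilon_0=n^2e(\gamma)$, and this level is nondegenerate. In the frame of the impurity, $p$ enters the Hamiltonian as a parameter through $\hat p_1=p-\sum_{j\ge2}\hat p_j$, so the discrete levels can be labeled as analytic functions of $p$ \cite{kato}. The polaron branch can hence cross other levels only at isolated momenta. At all other $p$, nondegenerate perturbation theory gives the energy
\begin{gather}\label{eq:PT}
E(p)+\alpha T(p)+\beta U(p)+O(\alpha^2+\beta^2),\\
T=\frac{\|\hat p_1\Psi\|^2}{\|\Psi\|^2},\quad U=2c\sum_{l=2}^N\langle\delta(x_1-x_l)\rangle,\notag
\end{gather}
where the averages are taken in the Bethe state $\Psi$. We will derive two linear relations between $T$ and $U$, valid for any set $I_j$.

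We first bring the Bethe wave function \cite{yang} to a convenient form. Consider the sum over permutations
\begin{gather}
\chi(x)=\sum_\sigma B_\sigma\exp\Bigl(i\sum_{j=1}^Nk_{\sigma_j}x_j\Bigr),\notag\\
B_\sigma=\prod_{j<l}\Bigl(1+\frac{ic}{k_{\sigma_j}-k_{\sigma_l}}\Bigr).\label{eq:chi}
\end{gather}
For any distinct $k_j$ it satisfies the Lieb-Liniger conditions $(\partial_{j+1}-\partial_j)\chi=c\chi$ at $x_{j+1}=x_j$ \cite{lieb}. Let $z_j=k_j-\eta+ic/2$. The exponential form of Eq.~(\ref{eq:BE}) is
\begin{align}\label{eq:BEexp}
e^{ik_jL}=\frac{z_j-ic}{z_j}\prod_{l\neq j}\frac{k_j-k_l+ic}{k_j-k_l-ic}.
\end{align}
We introduce the cyclic shift $\tau x=(x_2,\ldots,x_N,x_1+L)$. Equation (\ref{eq:BEexp}) states that $\chi(\tau x)$ is the sum (\ref{eq:chi}) with $B_\sigma$ replaced by $B_\sigma(z_{\sigma_1}-ic)/z_{\sigma_1}$. In the sector $x_1<x_2<\cdots<x_N<x_1+L$ we define
\begin{align}\label{eq:Psi}
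\Psi(x)=\frac{i}{c}\left[\chi(\tau x)-\chi(x)\right],
\end{align}
and extend it by symmetry and periodicity in $x_2,\ldots,x_N$. The amplitudes of the plane waves in $\Psi$ are $B_\sigma/z_{\sigma_1}$. Hence $\Psi\neq0$ and
\begin{subequations}\label{eq:key}
\begin{align}
(\hat p_1-\eta+ic/2)\Psi(x)&=\chi(x),\label{eq:key1}\\
(\hat p_1-\eta-ic/2)\Psi(x)&=\chi(\tau x).\label{eq:key2}
\end{align}
\end{subequations}

Let us verify that $\Psi$ is an eigenfunction. Both terms of Eq.~(\ref{eq:Psi}) obey the contact conditions between the host bosons. A boson touches the impurity from the right at a point $x$ with $x_2=x_1$, and the same configuration is reached from the left at $\tau x$. The amplitudes in $\Psi(\tau x)-\Psi(x)$ are
\begin{align*}
B_\sigma\frac{z_{\sigma_1}-z_{\sigma_2}-ic}{z_{\sigma_1}z_{\sigma_2}}.
\end{align*}
They are odd under $\sigma_1\leftrightarrow\sigma_2$, so the difference vanishes at $x_2=x_1$ and $\Psi$ is continuous. Comparing Eq.~(\ref{eq:key1}) at $\tau x$ with Eq.~(\ref{eq:key2}) at $x$, we then find $(\partial_1\Psi)(\tau x)-(\partial_1\Psi)(x)=c\Psi(x)$. This is the jump required by the potential $2c\delta(x_1-x_l)$.

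To find the first relation we compare two neighboring solutions, an idea familiar from the calculation of norms \cite{gaudinbook}. A tilde denotes the state with the same $I_j$ and the rapidity $\tilde\eta$, and we set $\Delta\eta=\eta-\tilde\eta$, $\Delta p=p-\tilde p$. Equations (\ref{eq:key}) give
\begin{align}\label{eq:local1}
(\tilde\chi^*\chi)(\tau x)-(\tilde\chi^*\chi)(x)=c(\partial_1-i\Delta\eta)(\tilde\Psi^*\Psi)(x).
\end{align}
Let $X=\sum_jx_j/N$, so that $X(\tau x)=X(x)+1/n$. The functions $W=e^{-i\Delta pX}\tilde\chi^*\chi$ and $\Omega=e^{-i\Delta pX}\tilde\Psi^*\Psi$ are translation invariant. In terms of them, Eq.~(\ref{eq:local1}) reads
\begin{align}\label{eq:local2}
e^{i\Delta p/n}W(\tau x)-W(x)=c\,\partial_1\Omega+ic\Bigl(\frac{\Delta p}{N}-\Delta\eta\Bigr)\Omega.
\end{align}
We denote by $\int_S$ the integral over the sector at fixed $x_1$, and by $\int_F$ the integral over its face $x_2=x_1$. The shift $\tau$ cyclically permutes the $N$ distances between neighboring particles, and therefore $\int_SW(\tau x)=\int_SW(x)$. Since $\partial_1\Omega=-\sum_{j\ge2}\partial_j\Omega$, the integral of $\partial_1\Omega$ is the difference of the contributions of the faces $x_2=x_1$ and $x_N=x_1+L$. The second face is the image of the first under $\tau$, and the continuity of $\Psi$ gives $\Omega(\tau x)=e^{-i\Delta p/n}\Omega(x)$ at $x_2=x_1$. Consequently,
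\begin{align}\label{eq:int}
(e^{i\Delta p/n}-1)\int_SW={}&c(1-e^{-i\Delta p/n})\int_F\Omega\notag\\
&+ic\Bigl(\frac{\Delta p}{N}-\Delta\eta\Bigr)\int_S\Omega.
\end{align}
Dividing by $i\Delta p/n$ and letting $\tilde\eta\to\eta$, we obtain
\begin{align}\label{eq:norm}
\frac{\int_S|\chi|^2}{\int_S|\Psi|^2}=\frac{U}{2}+\frac{c}{L}-cn\frac{d\eta}{dp},
\end{align}
where we used $U=2c\int_F|\Psi|^2/\int_S|\Psi|^2$. On the other hand, Eqs.~(\ref{eq:key}) imply
\begin{align*}
\frac{|\chi(x)|^2+|\chi(\tau x)|^2}{2}=|(\hat p_1-\eta)\Psi|^2+\frac{c^2}{4}|\Psi|^2.
\end{align*}
The left-hand side of Eq.~(\ref{eq:norm}) thus equals $T-2\eta\langle\hat p_1\rangle+\eta^2+c^2/4$. The Hellmann-Feynman theorem in the frame of the impurity gives $2\langle\hat p_1\rangle=dE/dp$, and we arrive at
\begin{align}\label{eq:I}
T-\frac{U}{2}=\eta\frac{dE}{dp}-cn\frac{d\eta}{dp}-\eta^2-\frac{c^2}{4}+\frac{c}{L}.
\end{align}

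The second relation comes from the cubic charge. It is of the same type as the known formulas for mean values of generalized currents \cite{borsi}, and here it can be derived directly. Away from the contact planes we have $\sum_j\hat p_j^3\Psi=E_3\Psi$, and so
\begin{gather}\label{eq:green}
(E_3-\tilde E_3)\tilde\Psi^*\Psi=-i\sum_{j=1}^N\partial_jJ_j,\\
J_j=\tilde\Psi^*\hat p_j^2\Psi+(\hat p_j\tilde\Psi)^*\hat p_j\Psi+(\hat p_j^2\tilde\Psi)^*\Psi.\notag
\end{gather}
The derivatives in $J_j$ are taken piecewise. Let $\hat P=\hat p_j+\hat p_l$ and $\hat q=(\hat p_j-\hat p_l)/2$. Then
\begin{align*}
J_j-J_l={}&2\tilde\Psi^*\hat P\hat q\Psi+2(\hat P\hat q\tilde\Psi)^*\Psi\\
&+(\hat P\tilde\Psi)^*\hat q\Psi+(\hat q\tilde\Psi)^*\hat P\Psi.
\end{align*}
When $x_j-x_l$ increases through zero, $\Psi$ and its tangential derivative $\hat P\Psi$ are continuous, while $\hat q\Psi$ jumps by $-ic\Psi$. Hence $J_j-J_l$ jumps by $-c(\partial_j+\partial_l)(\tilde\Psi^*\Psi)$. It follows that Eq.~(\ref{eq:green}) holds everywhere in the sense of distributions, provided $J_j$ is replaced by
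\begin{align}
\mathcal J_j=J_j+c\sum_{l\neq j}\delta(x_j-x_l)\tilde\Psi^*\Psi.
\end{align}
We multiply this equation by $e^{-i\Delta p\,x_1}$, which makes it periodic in all coordinates, and integrate over all of them. This yields
\begin{align*}
(E_3-\tilde E_3)\int e^{-i\Delta p\,x_1}\tilde\Psi^*\Psi=\Delta p\int e^{-i\Delta p\,x_1}\mathcal J_1.
\end{align*}
Now let $\tilde\eta\to\eta$ and normalize $\Psi$. The middle term of $J_1$ contributes $T$. Each of the other two contributes $T+U/2$, where $U/2$ arises in the partial integration from the jump of $\partial_1\Psi$. The contact term of $\mathcal J_1$ contributes $U/2$. Therefore
\begin{align}\label{eq:II}
T+\frac{U}{2}=\frac{1}{3}\frac{dE_3}{dp}.
\end{align}
Equations (\ref{eq:I}) and (\ref{eq:II}) are exact at finite $N$ and determine both $T$ and $U$.

Let us turn to the polaron branch in the thermodynamic limit. The quasimomenta then fill the interval $[-Q,Q]$ with the Lieb-Liniger density $\rho(k)$. For functions $a(k)$ and $b(k)$ we define
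\begin{gather}
b^{\rm d}(k)-\frac{1}{2\pi}\int_{-Q}^Qdq\,\mathcal K(k-q)b^{\rm d}(q)=b(k),\label{eq:dress}\\
(a,b)=\frac{1}{2\pi}\int_{-Q}^Qdk\,a(k)b^{\rm d}(k)=(b,a).
\end{gather}
In this notation $2\pi\rho=1^{\rm d}$, $n=(1,1)$, and $n\epsilon_0=(1,k^2)$ \cite{lieb}. Replacing the sums in Eq.~(\ref{eq:Jac}) by integrals, we find $2\pi L\rho(k_j)\,dk_j/d\eta=-\ell^{\rm d}(k_j)$. Hence $dp/d\eta=-(1,\ell)$, $dE/d\eta=-2(k,\ell)$, and $dE_3/d\eta=-3(k^2,\ell)$. The first two expressions integrate to the known dispersion \cite{zvonarev,R21}
\begin{align}\label{eq:disp}
p=(1,\vartheta),\quad \mathcal E\equiv E-N\epsilon_0=2(k,\vartheta).
\end{align}

The third expression can be reduced to these two by varying the limits of integration, a method used in Refs.~\cite{R21,R22b,campbell}. If only the upper limit in Eq.~(\ref{eq:dress}) is moved, $b^{\rm d}$ changes at the rate $b^{\rm d}(Q)[\mathcal K(k-Q)]^{\rm d}/2\pi$. The product $(a,b)$ then changes at the rate $a^{\rm d}(Q)b^{\rm d}(Q)/2\pi$, and similarly for the lower limit. Moreover, a common shift of both limits is equivalent to a shift of the arguments of $a$ and $b$. Thus
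\begin{gather*}
2\pi\,\partial_Q(a,b)=(a^{\rm d}b^{\rm d})(Q)+(a^{\rm d}b^{\rm d})(-Q),\\
2\pi[(\partial_ka,b)+(a,\partial_kb)]=(a^{\rm d}b^{\rm d})(Q)-(a^{\rm d}b^{\rm d})(-Q).
\end{gather*}
Let $h_r=(k^r)^{\rm d}(Q)$ and $b_\pm=[b^{\rm d}(Q)\pm b^{\rm d}(-Q)]/2\pi$. Taking $a=1$, $k$, and $k^2$ and using parity, we get
\begin{gather*}
\partial_Q(1,b)=h_0b_+,\quad (1,b)+(k,\partial_kb)=h_1b_+,\\
(1,\partial_kb)=h_0b_-,\quad 2(k,b)+(k^2,\partial_kb)=h_2b_-.
\end{gather*}
The first line at $b=1$ and $b=k^2$ shows that $h_1/h_0=n/\partial_Qn$ and $h_2/h_0=\mu$, where $\mu=\partial(n\epsilon_0)/\partial n$ is the chemical potential. Eliminating $b_\pm$ leads to
\begin{align}
(k,\partial_kb)&=n^2\frac{\partial}{\partial n}\frac{(1,b)}{n},\label{eq:rel1}\\
(k^2,\partial_kb)&=\mu\,(1,\partial_kb)-2(k,b).\label{eq:rel2}
\end{align}
At $b=\vartheta$, Eq.~(\ref{eq:rel2}) becomes $(k^2,\ell)=\mu(1,\ell)-\mathcal E$. Equations (\ref{eq:I}) and (\ref{eq:II}) now take the form
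\begin{subequations}\label{eq:TU}
\begin{gather}
T+\frac{U}{2}=\mu+\mathcal E\frac{d\eta}{dp},\\
U=\mu+\eta^2+\frac{c^2}{4}+(cn+\mathcal E)\frac{d\eta}{dp}-\eta\frac{d\mathcal E}{dp}.
\end{gather}
\end{subequations}
Together with Eq.~(\ref{eq:PT}), they give the exact first-order correction to the polaron dispersion at any momentum and any repulsion. The only inputs are $\mu$ and the unperturbed parametric dispersion (\ref{eq:disp}). They also give the boson density at the position of the moving impurity, which is $U/2c$.

The polaron mass is determined by small $p$, that is, by large $\eta$. We introduce the moments $\kappa_r=(1,k^r)/n$ and the derivative $D=n\,\partial/\partial n$ at fixed $c$. Then $\mu=\kappa_2+D\kappa_2$, while Eq.~(\ref{eq:rel1}) gives $(k,k)=nD\kappa_2/2$ and $(k,k^3)=nD\kappa_4/4$. Expanding the functions (\ref{eq:ell}) in $1/\eta$, we find
\begin{align*}
-\frac{dp}{d\eta}={}&\frac{cn}{\eta^2}\biggl[1+\frac{3\kappa_2-c^2/4}{\eta^2}\\
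&\quad+\frac{5\kappa_4-5c^2\kappa_2/2+c^4/16}{\eta^4}+O(\eta^{-6})\biggr],\\
\mathcal E={}&\frac{cn}{\eta^2}\biggl[D\kappa_2+\frac{2D\kappa_4-c^2D\kappa_2}{4\eta^2}+O(\eta^{-4})\biggr].
\end{align*}
In particular, $p=cn/\eta+O(\eta^{-3})$. In our units $m/m^*$ is the coefficient of $p^2$ in the energy. At $\alpha=\beta=0$ it equals
\begin{align}\label{eq:R}
R(\gamma)=\frac{D\kappa_2}{cn}=-\gamma^2\frac{d}{d\gamma}\frac{e(\gamma)}{\gamma^2},
\end{align}
which is the result of Ref.~\cite{R21}. When the expansions are substituted into Eqs.~(\ref{eq:TU}), the terms that grow with $\eta$ cancel. We are left with
\begin{subequations}\label{eq:smallp}
\begin{align}
T+U/2&=\kappa_2+wp^2+O(p^4),\\
U&=4\kappa_2-2D\kappa_2+up^2+O(p^4),
\end{align}
\end{subequations}
where
\begin{subequations}\label{eq:wumom}
\begin{align}
(cn)^2w={}&3\kappa_2D\kappa_2-\tfrac12D\kappa_4,\\
(cn)^2u={}&5\left(\kappa_4-\tfrac12D\kappa_4\right)-9\kappa_2(\kappa_2-D\kappa_2)\notag\\
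&-c^2\left(\kappa_2-\tfrac12D\kappa_2\right).
\end{align}
\end{subequations}

It remains to eliminate the fourth moment. The ratios $f=\kappa_2/c^2=e/\gamma^2$ and $f_4=\kappa_4/c^4$ depend only on $\gamma$, and $D=-\gamma\,d/d\gamma$ on such functions. They satisfy the exact relation $f_4''=6ff''$ \cite{R23}, where primes denote derivatives with respect to $\gamma$. The combination $Z=3f^2-f_4$ therefore obeys $Z''=6(f')^2=6R^2/\gamma^4$. Since $Z\to0$ at $\gamma\to\infty$, we have
\begin{align}
Z(\gamma)=6\int_\gamma^\infty ds\,(s-\gamma)\frac{R^2(s)}{s^4}.
\end{align}
Equations (\ref{eq:wumom}) become $w=\gamma^2DZ/2$ and
\begin{align*}
u=\gamma^2\left[6f(f-Df)-f+\tfrac12Df-5Z+\tfrac52DZ\right].
\end{align*}
Finally, we write $\alpha T+\beta U=\alpha(T+U/2)+(\beta-\alpha/2)U$. To first order in $\alpha$ and $\beta$, the polaron mass is then
\begin{subequations}\label{eq:main}
\begin{align}
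\frac{m}{m^*}={}&R(\gamma)+\alpha\,w(\gamma)+\Bigl(\beta-\frac{\alpha}{2}\Bigr)u(\gamma),\\
w(\gamma)={}&3\gamma^3\int_\gamma^\infty ds\,\frac{R^2(s)}{s^4},\\
u(\gamma)={}&\frac{6e(\gamma e'-e)}{\gamma^2}-\frac{\gamma e'}{2}\notag\\
&+15\gamma^2\int_\gamma^\infty ds\,(3\gamma-2s)\frac{R^2(s)}{s^4}.
\end{align}
\end{subequations}
This is our main result.

The coefficients in Eq.~(\ref{eq:main}) are exact at every $\gamma$ and contain only the Lieb-Liniger function $e(\gamma)$. Unlike Eq.~(\ref{eq:R}), they involve its values at all stronger interactions. The combination $\beta-\alpha/2$ is the relative change of $GM/(M+m)$, and hence of the inverse impurity-boson scattering length. Thus $u$ describes the response to the scattering length, and $w$ the response to the bare mass at a fixed scattering length. Since $w>0$, a slightly heavier impurity with the same scattering length forms a heavier polaron at any repulsion.

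Power series for $w$ and $u$ follow from those for $e(\gamma)$. A term $s^j$ in $R^2(s)$ with $j<2$ contributes $3\gamma^j/(3-j)$ to $w$ and $-15j\gamma^j/[(2-j)(3-j)]$ to the integral term of $u$. At weak interaction we use \cite{marino,R19}
\begin{align*}
e={}&\gamma-\frac{4\gamma^{3/2}}{3\pi}+\frac{\pi^2-6}{6\pi^2}\gamma^2\\
&-\frac{4-3\zeta(3)}{8\pi^3}\Bigl(\gamma^{5/2}+\frac{\gamma^3}{3\pi}\Bigr)+O(\gamma^{7/2}).
\end{align*}
The term with $j=2$, which would produce a logarithm in $u$, cancels in $R^2$. For $\gamma\ll1$ we obtain
\begin{subequations}\label{eq:weak}
\begin{align}
w={}&1-\frac{8\sqrt\gamma}{5\pi}+\frac{2\gamma}{3\pi^2}+\frac{4-3\zeta(3)}{4\pi^3}\gamma^{3/2}+O(\gamma^2),\\
u={}&-\frac{4\sqrt\gamma}{3\pi}+\frac{\pi^2-8}{2\pi^2}\gamma\notag\\
&+\frac{117\zeta(3)-60-8\pi^2}{8\pi^3}\gamma^{3/2}+O(\gamma^2).
\end{align}
\end{subequations}
The terms up to $\sqrt\gamma$ can be checked without the Bethe ansatz. Second-order perturbation theory in $G$ shifts the energy of an impurity of arbitrary mass by \cite{R22}
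\begin{align*}
-\frac{\sqrt\gamma}{\pi}Mv^2\frac{G^2}{g^2}\frac{\operatorname{arctanh}y}{y},\quad y^2=1-\frac{M^2}{m^2}+\frac{p^2}{m^2v^2},
\end{align*}
where $v$ is the sound velocity. Adding $p^2/2M$ and expanding, we find that $m/m^*$ changes by
\begin{align*}
\alpha\Bigl(1-\frac{14\sqrt\gamma}{15\pi}\Bigr)-\beta\,\frac{4\sqrt\gamma}{3\pi}.
\end{align*}
This coincides with $\alpha(w-u/2)+\beta u$ evaluated from Eqs.~(\ref{eq:weak}). The remaining terms of Eqs.~(\ref{eq:weak}) lie beyond that calculation.

At strong interaction we use \cite{R23}
\begin{align*}
e=\frac{\pi^2}{3}\left[1-\frac{4}{\gamma}+\frac{12}{\gamma^2}-\frac{32(15-\pi^2)}{15\gamma^3}+O(\gamma^{-4})\right],
\end{align*}
which gives, for $\gamma\gg1$,
\begin{subequations}\label{eq:strong}
\begin{align}
w&=\frac{4\pi^4}{15\gamma^2}-\frac{8\pi^4}{3\gamma^3}+\frac{16\pi^4}{\gamma^4}+O(\gamma^{-5}),\\
u&=-\frac{2\pi^2}{3\gamma}+\frac{4\pi^2}{\gamma^2}-\frac{16\pi^2(15-\pi^2)}{15\gamma^3}+O(\gamma^{-4}).
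\end{align}
\end{subequations}
To leading order $u=-R$. This is expected, since in this regime the impurity moves by exchanging places with its neighbors, with an amplitude proportional to $1/G$.

Equations (\ref{eq:TU}) admit two further checks. At $p=0$, Eqs.~(\ref{eq:smallp}) give $T=n^2(e-\gamma e')$ and $U=2n^2\gamma e'$. These are the kinetic energy per particle and twice the interaction energy per particle of the Lieb-Liniger gas, as the permutation symmetry of the ground state requires. At $p\sim n$ and $\gamma\ll1$, the leading-order dispersion is \cite{R22} $p=n(2\phi-\sin2\phi)$ and $\mathcal E=\frac83n^2\sqrt\gamma\sin^3\phi$, with $\eta=2n\sqrt\gamma\cos\phi$. Using $\mu=2n^2\gamma$, we find from Eqs.~(\ref{eq:TU})
\begin{align}\label{eq:soliton}
T=\frac{U}{2}=n^2\gamma\Bigl(1-\frac23\sin^2\phi\Bigr)
\end{align}
at leading order. In this regime the impurity is bound to a dark soliton that moves with the velocity $2n\sqrt\gamma\cos\phi$. The soliton has the density $n[1-\sin^2\phi/\cosh^2(x/\xi)]$, where $1/\xi=n\sqrt\gamma\sin\phi$, and the bound state has the envelope $1/\cosh(x/\xi)$. In this state $T=n^2\gamma\cos^2\phi+1/3\xi^2$ and $U=2cn(1-\frac23\sin^2\phi)$, in agreement with Eq.~(\ref{eq:soliton}).

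In conclusion, we have extended the exact result for the polaron mass to first order in both parameters that break integrability. The mass is given by Eq.~(\ref{eq:main}), and the dispersion at all momenta by Eqs.~(\ref{eq:PT}) and (\ref{eq:TU}). The first-order coefficients were calculated at finite $N$ and then taken to the thermodynamic limit; we have not estimated the second-order terms. Since the Hamiltonian is linear in $\alpha$ and $\beta$, the variational principle also shows that $E+\alpha T+\beta U$ is an upper bound on the lowest energy at momentum $p$ for arbitrary $M$ and $G$. The identities (\ref{eq:I}) and (\ref{eq:II}) hold for any quantum numbers $I_j$, and so they apply to an impurity in an excited gas as well. Another application is the low-temperature friction on the polaron. Its amplitude is determined by the dependence of the polaron energy on momentum and density \cite{schecter}, and it vanishes at the integrable point \cite{campbell}. Equations (\ref{eq:TU}) supply the input needed to evaluate it near that point at arbitrary repulsion.

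\begin{thebibliography}{99}
\bibitem{landau} L. D. Landau and S. I. Pekar, Zh. Eksp. Teor. Fiz. \textbf{18}, 419 (1948).
\bibitem{catani} J. Catani \textit{et al.}, Phys. Rev. A \textbf{85}, 023623 (2012).
\bibitem{meinert} F. Meinert \textit{et al.}, Science \textbf{356}, 945 (2017).
\bibitem{yang} C. N. Yang, Phys. Rev. Lett. \textbf{19}, 1312 (1967).
\bibitem{gaudin} M. Gaudin, Phys. Lett. A \textbf{24}, 55 (1967).
\bibitem{fuchs} J. N. Fuchs, D. M. Gangardt, T. Keilmann, and G. V. Shlyapnikov, Phys. Rev. Lett. \textbf{95}, 150402 (2005).
\bibitem{zvonarev} M. B. Zvonarev, V. V. Cheianov, and T. Giamarchi, Phys. Rev. B \textbf{80}, 201102(R) (2009).
\bibitem{R21} Z. Ristivojevic, ``Exact result for the polaron mass in a one-dimensional Bose gas,'' arXiv:2109.15028.
\bibitem{R22} Z. Ristivojevic, ``Dispersion relation of a polaron in the Yang-Gaudin Bose gas,'' arXiv:2111.10421.
\bibitem{R22b} Z. Ristivojevic, ``Method of difference-differential equations for some Bethe ansatz solvable models,'' arXiv:2212.07480.
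\bibitem{R26} Z. Ristivojevic, ``The Lieb-Liniger model,'' arXiv:2604.24784.
\bibitem{schecter} M. Schecter, D. M. Gangardt, and A. Kamenev, Ann. Phys. (N.Y.) \textbf{327}, 639 (2012).
\bibitem{grusdt} F. Grusdt, G. E. Astrakharchik, and E. Demler, New J. Phys. \textbf{19}, 103035 (2017).
\bibitem{panochko} G. Panochko and V. Pastukhov, ``Mean-field construction for spectrum of one-dimensional Bose polaron,'' arXiv:1903.05953.
\bibitem{jager} J. Jager, R. Barnett, M. Will, and M. Fleischhauer, Phys. Rev. Research \textbf{2}, 033142 (2020).
\bibitem{parisi} L. Parisi and S. Giorgini, Phys. Rev. A \textbf{95}, 023619 (2017).
\bibitem{gamayun} O. Gamayun, O. Lychkovskiy, and M. B. Zvonarev, ``Zero temperature momentum distribution of an impurity in a polaron state of one-dimensional Fermi and Tonks-Girardeau gases,'' arXiv:1909.07358.
\bibitem{yangyang} C. N. Yang and C. P. Yang, J. Math. Phys. \textbf{10}, 1115 (1969).
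\bibitem{lieb} E. H. Lieb and W. Liniger, Phys. Rev. \textbf{130}, 1605 (1963).
\bibitem{kato} T. Kato, \textit{Perturbation Theory for Linear Operators} (Springer, Berlin, 1976), Chap.~VII.
\bibitem{gaudinbook} M. Gaudin, \textit{The Bethe Wavefunction} (Cambridge University Press, Cambridge, 2014).
\bibitem{borsi} M. Borsi, B. Pozsgay, and L. Pristy\'ak, Phys. Rev. X \textbf{10}, 011054 (2020).
\bibitem{campbell} A. S. Campbell and D. M. Gangardt, ``Mobile impurities in integrable models,'' arXiv:1701.00810.
\bibitem{R23} Z. Ristivojevic, ``Exact results for the moments of the rapidity distribution in Galilean-invariant integrable models,'' arXiv:2212.07481.
\bibitem{marino} M. Mari\~no and T. Reis, J. Stat. Phys. \textbf{177}, 1148 (2019).
\bibitem{R19} Z. Ristivojevic, Phys. Rev. B \textbf{100}, 081110(R) (2019).
\end{thebibliography}

\end{document}
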